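\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\pw}{\mathbf{pw}}
\newcommand{\cre}{\mathrm{cr}}

\title{Kernelization of Treewidth Using Modulators\\ to Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textsc{Treewidth} is known to have polynomial kernels when parameterized by the size of a vertex cover or of a feedback vertex set, that is, of a modulator to treewidth zero or one. We settle all remaining values. There is a polynomial kernel for modulators to treewidth two, and hence for modulators to outerplanar graphs. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is none for modulators to treewidth three, even if deleting the modulator leaves a planar graph. We also obtain a polynomial kernel for modulators to any constant pathwidth. Our kernels place no sparsity condition on the input graph, and they always output a minor of it.
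\end{abstract}

\section{Introduction}

Computing a tree decomposition is the first step of many graph algorithms, and in practice it begins with data reduction. \emph{Kernelization} asks what such a reduction can guarantee. Under its natural parameter, \textsc{Treewidth} has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$~\cite{BDFH,Dru}. One therefore turns to \emph{structural} parameters. The most common one is the size of a \emph{modulator}, a vertex set whose deletion leaves a graph from a simple class.

Bodlaender, Jansen and Kratsch~\cite{BJK13} gave kernels with $O(\ell^3)$ vertices for a vertex cover of size $\ell$, and with $O(\ell^4)$ vertices for a feedback vertex set of size $\ell$. They also ruled out polynomial kernels for modulators to a clique. Jansen~\cite{Jan} improved the first bound to $O(\ell^2)$. This work leaves open how far beyond forests one can go. To our knowledge, the question was unresolved for outerplanar graphs, for planar graphs, and for graphs of treewidth $\eta$ for every $\eta\ge2$. For comparison, \textsc{Vertex Cover} loses its polynomial kernel already at $\eta=2$~\cite{CLPPS}.

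Gajarsk\'y et al.~\cite{GHO} obtained linear kernels for many problems, including \textsc{Treewidth}, when the input comes from a class of bounded expansion and the modulator leaves constant treedepth. Their method builds on the protrusion machinery of~\cite{Meta}. It marks a small part of the graph, so that the remaining pieces attach to the modulator in a controlled way, and it replaces every large piece by an equivalent part of itself. For \textsc{Treewidth}, the replacement rests on a \emph{projection lemma}: some optimal decomposition is narrow on any given piece with small boundary and small treewidth.

We follow this plan in arbitrary graphs. There a piece may be adjacent to the whole modulator, so the pieces no longer fall into finitely many equivalence classes. Marking still ensures that the modulator neighbours of a piece share a bag. If they nearly fill the bag, then few vertices of the piece fit beside them, and we can shrink the piece. Otherwise the projection lemma leaves spare room, and we try to delete an edge between the piece and the modulator. This last step works for treewidth two and fails for treewidth three. Its failure leads to our lower bound.

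\subsubsection*{Our contribution}

\begin{theorem}\label{thm:main}
Consider \textsc{Treewidth} parameterized by the size of a given set $X\subseteq V(G)$.
\begin{enumerate}
\item There is a polynomial kernel if $\tw(G-X)\le2$.
\item For every fixed $\eta$, there is a polynomial kernel if $\pw(G-X)\le\eta$.
\item Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, there is no polynomial kernel if $\tw(G-X)\le3$, even when $G-X$ is also required to be planar.
\end{enumerate}
\end{theorem}

Under this hypothesis, modulators to treewidth $\eta$ thus give a polynomial kernel exactly when $\eta\le2$. The degrees of our polynomials are large, and we make no attempt to optimize them. Along the way we show that treewidth is computable in polynomial time on graphs that consist of one clique and a part of bounded treewidth.

Several further ingredients have earlier sources. Pieces whose modulator neighbours are pairwise highly connected are the near-protrusions of Fomin et al.~\cite{FLMS}. Shortening a graph along a linked sequence of separators goes back to obstruction bounds such as Lagergren's~\cite{Lag}. Our algorithm for a clique plus bounded treewidth combines Tamaki's commitment principle~\cite{Tam} with minor-based safe separators~\cite{BK}. The lower bound uses a sweep from one clique to another, as does the NP-hardness proof of Arnborg, Corneil and Proskurowski~\cite{ACP}.

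\subsubsection*{Organisation}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:mach} develops the replacement machinery for every constant treewidth. The kernels are proved in Section~\ref{sec:ker}. The lower bound is proved in Section~\ref{sec:low}, which depends only on Section~\ref{sec:pre}. Section~\ref{sec:con} lists open problems, and the appendix defines the parameterized problems.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple. For a vertex set $R$, we write $N(R)$ for its neighbours outside $R$, and $N[R]=R\cup N(R)$. A set is \emph{connected} if it is nonempty and induces a connected graph. We identify components with their vertex sets.

\subsection{Tree decompositions}

Let $(T,\beta)$ be a tree decomposition. For a connected set $Z$, the nodes whose bags meet $Z$ form a subtree $T_Z$. An \emph{adhesion} is the intersection of two neighbouring bags. We use the following standard facts without further comment.
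\begin{itemize}
\item If $Z$ and $Z'$ intersect or are adjacent, then $T_Z$ and $T_{Z'}$ intersect. Pairwise intersecting subtrees have a common node.
\item Two vertices joined by $k+2$ internally disjoint paths share a bag in every decomposition of width at most $k$.
\item If a connected set is contracted to one vertex, substituting that vertex in the bags gives a decomposition in which no bag and no adhesion has grown.
\item Graphs of treewidth at most two have no $K_4$ minor.
\item For fixed $\eta$, tree and path decompositions of width at most $\eta$ can be found in polynomial time if they exist~\cite{Bod}.
\end{itemize}

\begin{definition}[Solvable set]
Fix $k$. For a connected set $R$ of $G$, let $G\langle R\rangle$ be $G[N[R]]$ with $N(R)$ completed to a clique. We call $R$ \emph{solvable} (in $G$) if $\tw(G\langle R\rangle)\le k$.
\end{definition}

Solvable sets are the territories in which $k+1$ cops win the monotone search game~\cite{ST}.

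\begin{lemma}\label{lem:solv}
Let $R$ be a connected set of $G$.
\begin{enumerate}
\item[(a)] If $N(R)$ lies in a bag of a decomposition of $G$ of width at most $k$, then $R$ is solvable, and some bag contains $N(R)$ together with a vertex of $R$.
\item[(b)] $R$ is solvable if and only if $|N(R)|\le k$ and, for some $v\in R$, all components of $R-v$ are solvable.
\item[(c)] If $\tw(G[R])\le\eta$ and $|N(R)|\le k-\eta$, then $R$ is solvable.
\item[(d)] If $R$ is solvable, $R'$ is a component of $R-v$, and some $a\in N(R)$ is not in $N(R')$, then $R'$ is solvable.
\item[(e)] If $|K|\le k+1$ and all components of $G-K$ are solvable, then $\tw(G)\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), restrict the decomposition to $N[R]$, and consider the node of $T_R$ closest to the given bag. The forward direction of (b) is (a) applied to $G\langle R\rangle$. For its converse and for (e), glue decompositions to a bag $N(R)\cup\{v\}$ or $K$, respectively. For (c), add $N(R)$ to all bags of a decomposition of $G[R]$. For (d), contract an $a$--$v$ path with interior in $R\setminus R'$. This shows that $G\langle R'\rangle$ is a minor of $G\langle R\rangle$.
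\end{proof}

\subsection{Stabilization and compositions}

\begin{lemma}\label{lem:stab}
Let $\varphi$ assign numbers to the intervals of a sequence of $N^h$ items. Suppose that $\varphi$ takes at most $h$ values and is monotone under inclusion, in either direction. Then some interval splits into $N$ consecutive subintervals that all have the same value as the interval itself.
\end{lemma}
\begin{proof}
Split the sequence into $N$ equal parts. If some part has a different value, recurse into it. This happens at most $h-1$ times.
\end{proof}

We also use the following theorem on OR-cross-compositions~\cite{BJK14}. Let $L$ be NP-hard. Suppose that a polynomial-time algorithm maps any list of strings of a common length $n$ to one instance of a parameterized problem. Suppose that the parameter is $n^{O(1)}$, and that the instance is positive exactly when some string of the list is in $L$. Then the problem has no polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

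\section{The Replacement Machinery}\label{sec:mach}

In Sections~\ref{sec: mach-dummy}\ref{sec:mach} and~\ref{sec:ker} we fix $\eta$ and put $w=\eta+1$. All constants may depend on $\eta$. We consider an instance $(G,X,k)$ in which $H=G-X$ has treewidth at most $\eta$, and we put $\ell=|X|$. We assume $k<\ell+\eta$, since otherwise the answer is yes.

A \emph{reduction} is a proper minor $G'$ of $G$, obtained without deleting or contracting vertices of $X$, such that $\tw(G')\le k$ implies $\tw(G)\le k$. The converse implication is automatic. The instance is \emph{reducible} if we can find a reduction in polynomial time.

\begin{definition}[Apices]
For $Q\subseteq V(H)$, the vertices of $K(Q)=N_G(Q)\cap X$ are the \emph{apices} of $Q$. The set $Q$ is \emph{anchored} if any two of its apices are joined by $k+2$ internally disjoint paths that avoid $Q$. It is \emph{loose} if $|K(Q)|\le k-4w$, and \emph{tight} otherwise.
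\end{definition}

Subsets of anchored sets are anchored. If $Q$ is anchored, then $K(Q)$ lies in one bag of every decomposition of width at most $k$ of any graph containing $G-Q$. In particular, if $|K(Q)|>k+1$, then deleting a vertex of $Q$ is a reduction. We therefore assume that every anchored set we find has at most $k+1$ apices.

\begin{lemma}\label{lem:mark}
Among more than $(k+2)\ell^2$ disjoint connected subsets of $V(H)$, we can find an anchored one in polynomial time.
\end{lemma}
\begin{proof}
For each pair of vertices of $X$, mark $k+2$ of the sets adjacent to both, or all of them if there are fewer. Every unmarked set is anchored.
\end{proof}

\subsection{Projections}

The next lemma is the projection lemma of~\cite{GHO}, in a form that handles two nested sets.

\begin{lemma}\label{lem:proj}
Let $F$ be a graph with $\tw(F)\le k$, and let $Q'\subseteq Q\subseteq V(F)$ with $\tw(F[Q])\le\eta$. Let $b\ge b'$ satisfy $b\ge|N(Q)|+w$ and $b'\ge|N(Q')|+w$. Then $F$ has a decomposition of width at most $k$ in which every bag has at most $b$ vertices of $N[Q]$ and at most $b'$ vertices of $N[Q']$.
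\end{lemma}
\begin{proof}
Suppose that $\beta(s)$ has more than $b$ vertices of $N[Q]$. In $F[N[Q]]$, take a minimum separator $Y$ between $N(Q)$ and $\beta(s)\cap N[Q]$. Then $|Y|\le|N(Q)|$. Let $W$ consist of the vertices of $N[Q]\setminus Y$ that $Y$ separates from $N(Q)$. We have $W\subseteq Q$, $N(W)\subseteq Y$, and $\beta(s)\cap N[Q]\subseteq W\cup Y$.

By Menger's theorem, $F[W\cup Y]$ contains $|Y|$ disjoint paths from $Y$ to $\beta(s)$. Contract each into its end in $Y$, and delete the rest of $W$. Then attach to $s$ a decomposition of $F[W]$ of width at most $\eta$, with $Y$ added to all its bags. The result is a decomposition of $F$.

No old bag gains in size or in its number of vertices of $N[Q]$. The bag of $s$ now meets $N[Q]$ in $Y$. The new bags have at most $b$ vertices, which is fewer than $\beta(s)$ had. So the width has not grown, and there are fewer offending bags.

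Repeat this until the first bound holds, and then do the same for $Q'$. The second round preserves the first bound, because $N[Q']\subseteq N[Q]$ and $b'\le b$.
\end{proof}

\subsection{One clique and bounded treewidth}

\begin{lemma}\label{lem:clique}
Fix $s$. Given a graph $F$, an integer $k$, and a clique $C$ with $\tw(F-C)\le s$, we can decide in polynomial time whether $\tw(F)\le k$.
\end{lemma}
\begin{proof}
We may assume $|C|\le k+1$, and we call such a pair $(F,C)$ a \emph{rooted graph}. A \emph{rooted minor} of it is a rooted graph $(F',C')$ such that $F'$ is a minor of $F$ in which the branch set of each vertex of $C'$ meets $C$.

For $d\le k$, a \emph{$d$-decomposition} of $(F,C)$ is a rooted tree decomposition with root bag $C$ in which some non-root leaves are declared \emph{open}. We require that open leaves have adhesion of size at most $d$, and that all other bags have size at most $k+1$. The vertices of an open leaf outside its adhesion are \emph{private}. The \emph{torso} of the leaf is the graph induced by its bag, with the adhesion made a clique and taken as the root.

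Having a $d$-decomposition is inherited by rooted minors. Moreover, $\tw(F)\le k$ if and only if there is a $(k-s)$-decomposition, since we can refine each open leaf as in Lemma~\ref{lem:solv}(c). So it suffices to find a $d$-decomposition of an arbitrary rooted graph, or to report that none exists, in polynomial time for fixed $k-d$. We use induction on $k-d$.

We treat the components $R$ of $F-C$ separately, each with root $N(R)$. Thus assume that $R=F-C$ is connected and $N(R)=C$, and put $e=|C|$. If $e\le d$, one open leaf suffices.

Now let $e>d$. In any $d$-decomposition, the node of $T_R$ closest to the root contains $C$ and some $v\in R$. It is not open, because its adhesion contains $C$. Hence we reject if $e=k+1$. Otherwise, for each $v\in R$, we make $C\cup\{v\}$ a clique and search for an $e$-decomposition with this root. Induction applies since $d<e\le k$. If all searches fail, we reject. If one succeeds, we obtain an $e$-decomposition of $(F,C)$ whose private sets are proper subsets of $R$.

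We next process each open leaf once, so that its torso becomes a rooted minor of $(F,C)$. Let the leaf have adhesion $S$ and private set $E$. If $F-E$ has $|S|$ disjoint $C$--$S$ paths, there is nothing to do. Otherwise take a minimum $C$--$S$ separator $Y$ in $F-E$, together with $|Y|$ disjoint $C$--$S$ paths. Let $W\supseteq E$ consist of the vertices of $F-Y$ that $Y$ separates from $C$. Since $|Y|<e$ and $N(R)=C$, the set $W$ is a proper subset of $R$.

Contract the parts of the paths from $Y$ to $S$ into their ends in $Y$, and delete the rest of $W$. The parent bag now contains $Y$. Replace the leaf by an open leaf with bag $W\cup Y$. The parts of the paths from $C$ to $Y$ show that its torso is a rooted minor of $(F,C)$.

The torso of any other open leaf is replaced by a rooted minor of itself. Indeed, a contracted path that meets such a leaf also meets its adhesion, because the path ends in $S$. Its intersection with the bag is connected in the torso, because the adhesion is a clique there. So leaves that were already processed keep the desired property.

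Finally, we recursively search for $d$-decompositions of all torsos. If one search fails, then $(F,C)$ has no $d$-decomposition. Otherwise we substitute the results for the open leaves. The private sets are disjoint proper subsets of $R$. Hence the recursion for this value of $d$ runs over a laminar family and has $O(|V(F)|)$ calls. Each call makes at most $|V(F)|$ searches with a larger value of $d$.
\end{proof}

\subsection{Strips}

\begin{definition}[Strip]
A \emph{strip} in $H$ consists of nonempty \emph{blocks} $V_1,\dots,V_m$, pairwise disjoint \emph{junctions} $J_0,\dots,J_m$ of a common size $t\ge0$, and a set $\Pi$ disjoint from the blocks, with $|\Pi|+t\le w$. Write $B=\bigcup_iV_i$ and $B^\circ=B\setminus(J_0\cup J_m)$. We require the following.
\begin{enumerate}
\item $J_{i-1}\cup J_i\subseteq V_i$ and $V_i\cap V_{i+1}=J_i$, and non-consecutive blocks are disjoint.
\item Every edge of $H$ with an end in $B^\circ$ lies within some $V_i\cup\Pi$.
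\item $H[V_i]$ contains $t$ disjoint paths from $J_{i-1}$ to $J_i$.
\item Every component of $H[V_i]$ contains $J_{i-1}\cup J_i$ and is adjacent to every vertex of $\Pi$.
\end{enumerate}
\end{definition}

If $t>0$, the blocks are connected, and the paths concatenate to disjoint $J_0$--$J_m$ paths $P_1,\dots,P_t$. If $t=0$, the blocks are unions of components of $H-\Pi$. In both cases $|N_H(B^\circ)|\le2w$. Passing to an interval of blocks, or merging consecutive blocks, again gives a strip.

A \emph{chain} of length $M$ is a sequence $R_0\supseteq\dots\supseteq R_M$ of subsets of $V(H)$, each with at most $w$ neighbours in $H$, together with a connected set in each difference $R_{i-1}\setminus R_i$. These connected sets are its \emph{marks}.

\begin{lemma}\label{lem:extract}
There is a constant $c$ such that, from a chain of length $(2m)^c$, we can compute in polynomial time a strip with $m$ blocks, each of which lies in $R_0$ and contains a mark.
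\end{lemma}
\begin{proof}
All neighbourhoods are taken in $H$. We apply Lemma~\ref{lem:stab} three times, each time with a bounded number of values.

First apply it to $\min\{|N(A)|:R_j\subseteq A\subseteq R_i\}$, and choose a minimizer in every second subinterval. We get sets $A_0\supseteq\dots\supseteq A_r$ with a mark in each difference and with $|N(A_i)|=w'$ for all $i$. No set between $A_r$ and $A_0$ has fewer than $w'$ neighbours. By Menger's theorem, there are $w'$ disjoint paths from $N(A_0)$ to $N(A_r)$ within $N[A_0]\setminus A_r$. Each meets each $N(A_i)$ exactly once.

A vertex of $N(A_i)\cap N(A_j)$ lies in all intermediate neighbourhoods. So we may apply the lemma to $|N(A_i)\cap N(A_j)|$. After renumbering, any two of the neighbourhoods intersect in the same set $\Pi_0$. Discard the paths through $\Pi_0$, and put
\[
J_i=N(A_i)\setminus\Pi_0,\qquad W_i=N[A_{i-1}]\setminus(A_i\cup\Pi_0).
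\]
These sets satisfy conditions 1--3 of a strip. For condition 2, consider the first $A_i$ that contains neither end of the edge. Each $W_i$ contains a mark, and all but the first lie in $R_0$. We discard the first.

For an interval of the $W_i$, consider the graph induced by their union. Count the pairs of paths that lie in a common component. Add the number of pairs $(P,\pi)$ such that $\pi\in\Pi_0$ is adjacent to the component of the path $P$. Apply the lemma to this count and merge accordingly. Both relations are then the same in every $H[W_i]$.

The \emph{class} of a component of $H[W_i]$ consists of the paths that it meets and its neighbours in $\Pi_0$. There are at most $2^w$ classes, so some class contains marks in a $2^{-w}$ fraction of the $W_i$. Keep only the components of this class, and restrict the junctions and $\Pi_0$ accordingly. Finally, merge consecutive sets until each contains a mark. All four conditions now hold.
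\end{proof}

The following lemma plays the role of protrusion replacement.

\begin{lemma}\label{lem:replace}
There is a constant $N_1$ with the following property. Suppose that we are given a strip with $N_1$ blocks whose union is anchored. If every block is tight, or if no block has an apex, then the instance is reducible.
\end{lemma}
\begin{proof}
The number of apices of an interval of blocks takes at most $4w+1$ values. By Lemma~\ref{lem:stab}, we may assume that every block has the same apex set $K$ as the whole strip. Put $A=K\cup\Pi$.

Let $V$ be a union of consecutive blocks, with end junctions $J$ and $J'$. For $z\ge|A|$, form $F_z(V)$ from $G[V\cup A]$ by adding a set $D$ of $z-|A|$ new vertices and making both $A\cup D\cup J$ and $A\cup D\cup J'$ cliques. Let $z(V)$ be the largest $z$ with $\tw(F_z(V))\le k$, or $|A|-1$ if there is none.

Deleting the clique $A\cup D$ leaves treewidth less than $3w$. So Lemma~\ref{lem:clique} computes $z(V)$, and $z(V)\in\{|A|-1\}\cup[k-3w,k+1]$. If $V'\subseteq V$, then contracting along the paths $P_p$ shows that $F_z(V')$ is a minor of $F_z(V)$. By Lemma~\ref{lem:stab} again, we may assume that
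\begin{equation}\label{eq:z}
z(V_i)=z(B)\quad\text{for all }i,\qquad m=(2^{19}+1)(8w+2)+2 .
\end{equation}

Obtain $G'$ by contracting the part of each $P_p$ in $V_m$ into its end in $J_m$ and deleting the rest of $V_m$. Suppose that $\tw(G')\le k$. We show that $\tw(G)\le k$.

\smallskip\noindent\emph{Step 1: a narrow subtree.}
There is a decomposition $(T,\beta)$ of $G'$ of width at most $k$ with the following property. The nodes whose bags contain $K$ form a nonempty subtree $T^K$, and each of their bags has at most $4w$ vertices in $V_1\cup\dots\cup V_{m-2}$. In the tight case every decomposition has this property, because the strip is anchored and $|K|>k-4w$. If $K=\emptyset$, apply Lemma~\ref{lem:proj} to what remains of $B^\circ$.

\smallskip\noindent\emph{Step 2: one bag for each window.}
Split the first $m-2$ blocks into $2^{19}+1$ \emph{windows} of $8w+2$ consecutive blocks. Each window contains $4w+1$ disjoint blocks. Call the vertices of $\Pi$, and the parts of the paths $P_p$ within the window, its \emph{objects}. Every component of a block in the window intersects or is adjacent to every object.

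Suppose that $T_Z$ misses $T^K$ for an object $Z$. Let $s$ be the node of $T^K$ closest to $T_Z$. Some $y\in K$ is missing from the next bag towards $T_Z$. Each of the disjoint blocks has a component adjacent to $y$. The subtree of this component meets both $T_y$ and $T_Z$, so it contains $s$. This contradicts Step~1.

Suppose next that two objects have disjoint subtrees. The path between these subtrees lies in $T^K$, and each of its bags meets all the blocks of the window. This again contradicts Step~1.

Hence the $j$th window has a node $a_j$ whose bag contains $A$ and meets every $P_p$ within the window.

\smallskip\noindent\emph{Step 3: four nodes in a row.}
Root $T$, and let $q_j$ be the lowest common ancestor of $a_j$ and $a_{j+1}$. The bag of $q_j$ contains $A$ and meets every $P_p$ within windows $j$ and $j+1$.

Consecutive nodes $q_j$ are comparable in the ancestor order. So in any interval of indices, a node of least depth is an ancestor of all the others. Choose such an index, pass to the larger side of the interval, and repeat. We can make $19$ choices, and ten of them are followed by a move to the same side. Their indices are monotone, and their nodes descend along one path of $T$.

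Taking every third of these ten gives indices $j_1<j_2<j_3<j_4$ with gaps at least three. The nodes $\alpha=q_{j_1}$, $\mu=q_{j_2}$, $\mu'=q_{j_3}$ and $\omega=q_{j_4}$ lie in this order on a path of $T$. They need not be distinct.

\smallskip\noindent\emph{Step 4: contracting to one block.}
Let $L$ be a block in window $j_2+2$. Contract four subpaths of each $P_p$ in $G'$:
\begin{itemize}
\item to $o_p$, the subpath from $J_0$ to the end of window $j_1+1$;
\item to $l_p$, the subpath from the next vertex to the first junction of $L$;
\item to $r_p$, the subpath from the second junction of $L$ to the end of window $j_3+1$;
\item to $o'_p$, the rest of the path.
\end{itemize}
Delete all other vertices of the strip outside $L$. We identify the $o_p$ with $J_0$, the $o'_p$ with $J_m$, and the $l_p$ and $r_p$ with the junctions of $L$. The resulting graph contains both $G-B^\circ$ and $G[L\cup A]$. In its inherited decomposition $\beta^*$, we have
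\[
o_p\in\beta^*(\alpha),\quad l_p\in\beta^*(\mu),\quad r_p\in\beta^*(\mu'),\quad o'_p\in\beta^*(\omega),
\]
and all bags on the $\alpha$--$\omega$ path contain $A$.

Choose $\nu$ on the $\mu$--$\mu'$ path so that $Z=\beta^*(\nu)\setminus L$ is smallest, and let $z=|Z|$. Restrict the decomposition to $L\cup A$, and add $z-|A|$ new vertices to all bags on this path. No bag ends up larger than it was, so $\tw(F_z(L))\le k$. By~\eqref{eq:z}, also $\tw(F_z(B))\le k$.

\smallskip\noindent\emph{Step 5: reinserting the strip.}
Delete $L$ from all bags of $\beta^*$. Add $J_0$ to the bags on the $\alpha$--$\nu$ path, and $J_m$ to the bags on the $\nu$--$\omega$ path, in both cases excluding $\nu$. No bag grows. Indeed, the connected set $\{o_p\}\cup(P_p\cap L)$ meets every bag between $\alpha$ and $\mu'$. So wherever $o_p$ is added, a vertex of $P_p\cap L$ has been deleted. The argument for $o'_p$ is symmetric.

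Take a decomposition of $F_z(B)$ of width at most $k$, and rename $D$ as $Z\setminus A$. It has a bag containing $Z\cup J_0$ and a bag containing $Z\cup J_m$. If a renamed vertex coincides with a junction vertex, their two subtrees intersect, so the decomposition remains valid.

Now remove $\nu$ from $T$. Attach the branch containing $\alpha$, if there is one, to the first of these two bags. Attach all other branches to the second. Every edge of $G$ lies in $G-B^\circ$ or in $G[B\cup A]$, so this is a decomposition of $G$ of width at most $k$.
\end{proof}

\section{Polynomial Kernels}\label{sec:ker}

Parts 1 and 2 of Theorem~\ref{thm:main} follow by applying the next theorem repeatedly. Note that $G'-X$ is a minor of $H$ for every reduction $G'$, so the condition on $H$ is preserved.

\begin{theorem}\label{thm:red}
Suppose that $\pw(H)\le\eta$, or that $\eta=2$. There is a polynomial $p$, depending only on $\eta$, such that every instance with more than $p(\ell)$ vertices is reducible.
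\end{theorem}

We first bound the number of components behind a small separator. We then give a rule that deletes edges in loose sets, and use it to eliminate long chains. This suffices for bounded pathwidth. For treewidth two, it remains to deal with shallow branching structures.

\begin{lemma}\label{lem:comp}
Let $\Pi\subseteq V(H)$ with $|\Pi|\le w$. If $H-\Pi$ has at least $(k+2)(\ell+w)^2+2$ components, then the instance is reducible.
\end{lemma}
\begin{proof}
For each pair in $X\cup\Pi$, mark $k+2$ components adjacent to both vertices, or all of them if there are fewer. Let $C$ and $C'$ be two unmarked components. In every decomposition of $G-C$ or $G-C'$ of width at most $k$, the set $N(C)$ lies in a bag.

Test whether $C$ is solvable, using Lemma~\ref{lem:clique}. If it is, then $G-C$ is a reduction. If it is not, then $\tw(G-C')>k$ by Lemma~\ref{lem:solv}(a), so $G-C'$ is a reduction.
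\end{proof}

\begin{definition}[Forcing]
An apex $y$ of $Q\subseteq V(H)$ \emph{forces} $Q$ if the following holds. Let $R$ be a connected set of $G-K(Q)$ with $|N_G(R)|\le k$. Suppose that $R$ meets $Q$, is not contained in $Q$, and contains no neighbour of $y$. Then there are $v\in R\cap N[Q]$ and $a\in N(R)\cap Q$ such that every component of $R-v$ adjacent to $a$ lies in $Q$.
\end{definition}

In terms of the search game, placing a cop on $v$ frees the cop on $a$, unless the robber is trapped inside $Q$.

\begin{lemma}\label{lem:edge}
Let $Q\subseteq V(H)$ be anchored and loose, with $|N_H(Q)|\le2w$. Consider a strip with $4g+3$ blocks and $B^\circ\subseteq Q$, in which every block contains a neighbour of $x\in X$. Suppose that
\begin{enumerate}
\item[(i)] $g=k+1$, or
\item[(ii)] $g=3w+1$, and every apex of $B^\circ$ forces $Q$.
\end{enumerate}
If $u$ is a neighbour of $x$ in the middle block, then $G'=G-xu$ is a reduction.
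\end{lemma}
\begin{proof}
Put $K=K(Q)$. The graphs $G-K$ and $G'-K$ coincide, and all sets $R$ below are connected sets of this graph. If $u\notin R$, then $G\langle R\rangle=G'\langle R\rangle$. We need the following observation.
\begin{quote}
$(*)$ If $u\in R$, $R\not\subseteq Q$ and $x\notin N_{G'}(R)$, then $N_{G'}(R)$ has at least $g$ vertices in $B^\circ$.
\end{quote}
To see this, follow a path in $R$ from $u$ until it leaves $B^\circ$. It reaches $J_0$, $J_m$ or $\Pi$. By symmetry, assume that it reaches $J_0$ or $\Pi$. Each of the disjoint blocks $V_2,V_4,\dots,V_{2g}$ has a component containing a neighbour of $x$ other than $u$. This component intersects or is adjacent to $R$, but is not contained in $R$. So it contains a vertex of $N_{G'}(R)$, which proves $(*)$.

Suppose that $\tw(G')\le k$. By Lemma~\ref{lem:proj}, choose a decomposition of $G'$ of width at most $k$ whose bags have at most $|K|+3w$ vertices of $N[Q]$ and at most $|K(B^\circ)|+3w$ vertices of $N[B^\circ]$. Let $K_0=\{x\}$ in case (i), and $K_0=K(B^\circ)$ in case (ii). We claim:
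\begin{quote}
If $N_{G'}(R)\cup K_0$ lies in a bag, then $R$ is solvable in $G$.
\end{quote}
Since $Q$ is anchored, some bag contains $K$. The claim then applies to all components of $G-K$, and Lemma~\ref{lem:solv}(e) finishes the proof.

We prove the claim by induction on $|R|$. By Lemma~\ref{lem:solv}(a), the set $R$ is solvable in $G'$. So we may assume $u\in R$. Since $x\in K_0$, the given bag contains $N_G(R)$. If $R\subseteq Q$, then $|N_G(R)|\le|K|+3w\le k-\eta$, and Lemma~\ref{lem:solv}(c) applies.

Let $R\not\subseteq Q$. The set $N_{G'}(R)$ has fewer than $g$ vertices in $B^\circ$. In case (i), this holds because it has size at most $k$. In case (ii), it holds because a bag containing $K_0$ has at most $3w$ vertices in $B^\circ$. By $(*)$, we get $x\in N_{G'}(R)$. Thus $N_G(R)=N_{G'}(R)$, and this set has size at most $k$.

If $K_0\subseteq N_G(R)$, choose $v\in R$ such that $N_G(R)\cup\{v\}$ lies in a bag. Induction applies to all components of $R-v$, and Lemma~\ref{lem:solv}(b) shows that $R$ is solvable in $G$.

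Otherwise we are in case (ii), and some $y\in K_0$ has no neighbour in $R$. Fix this $y$. The set $R$ has the following properties:
\begin{itemize}
\item it is solvable in $G'$ and contains no neighbour of $y$;
\item $|N_G(R)|\le k$ and $|N_G(R)\cap N[Q]|\le|K|+3w$.
\end{itemize}
We show by a second induction on $|R|$ that every set with these properties is solvable in $G$. The cases $u\notin R$ and $R\subseteq Q$ are as before. In the remaining case, take $v$ and $a$ from the definition of forcing, and let $R'$ be a component of $R-v$.

If $R'\subseteq Q$, then $|N_G(R')|\le|K|+3w+1\le k-\eta$, so $R'$ is solvable in $G$. Otherwise $N_G(R')\subseteq(N_G(R)\setminus\{a\})\cup\{v\}$. Since $a\in Q$, both numerical bounds persist. Lemma~\ref{lem:solv}(d) shows that $R'$ is solvable in $G'$, so induction applies to $R'$. By Lemma~\ref{lem:solv}(b), the set $R$ is solvable in $G$.
\end{proof}

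\begin{lemma}\label{lem:long}
There is a number $\Delta=\ell^{O(1)}$ such that the instance is reducible whenever we are given a chain of length $\Delta$, or a set $\Pi$ of size at most $w$ for which $H-\Pi$ has more than $\Delta$ components.
\end{lemma}
\begin{proof}
The second case is Lemma~\ref{lem:comp}. In the first, Lemma~\ref{lem:extract} gives a strip whose number of blocks is any prescribed polynomial in $\ell$. If $t=0$, apply Lemma~\ref{lem:comp}.

Let $t>0$, and put $m'=(\ell(4k+7)+1)N_1$. Choose more than $(k+2)\ell^2$ disjoint substrips with $N_1m'$ blocks each. They are connected, so Lemma~\ref{lem:mark} finds an anchored one. Split it into $N_1$ parts of $m'$ blocks. If all parts are tight, treat each as one block and apply Lemma~\ref{lem:replace}.

Otherwise consider a loose part. If some $x\in X$ is adjacent to $4k+7$ of its blocks, merge blocks so that Lemma~\ref{lem:edge}(i) applies with $Q=B^\circ$. If there is no such $x$, then the part has $N_1$ consecutive blocks without apices, and Lemma~\ref{lem:replace} applies.
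\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red} for bounded pathwidth]
Take a path decomposition of $H$ of width at most $\eta$, and order the vertices by the last bag that contains them. The neighbourhood of each initial segment lies in a bag. So the initial segments, in decreasing order, form a chain of length $|V(H)|$ with single vertices as marks. Apply Lemma~\ref{lem:long}.
\end{proof}

\subsection{Modulators to treewidth two}

Now let $\eta=2$ and $w=3$, and fix a decomposition of $H$ of width at most two. We define a forest of \emph{regions}, whose roots are the components of $H$. For a region $Q$, Lemma~\ref{lem:solv}(a), applied in $H$, gives $v(Q)\in Q$ such that $N_H(Q)\cup\{v(Q)\}$ lies in a bag. The children of $Q$ are the components of $Q-v(Q)$. Every region is connected and has at most two neighbours in $H$, which share a bag.

By Lemma~\ref{lem:long}, we may assume that every vertex lies in at most $\Delta$ regions. We may also assume that deleting at most three vertices from $H$ leaves at most $\Delta$ components. In particular, there are at most $\Delta$ roots, and every region has at most $\Delta$ children.

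\begin{lemma}\label{lem:regions}
Let $Z\subseteq V(H)$ with $|N_H(Z)|\le2$. The following objects can be found in polynomial time.
\begin{enumerate}
\item[(a)] If $|Z|\ge2(r+3)\Delta^2M$ and $|F|\le r$, a region in $Z\setminus F$ with at least $M$ vertices.
\item[(b)] If $|Z|\ge2(r\Delta M+3)\Delta^2M$, a family of $r$ disjoint regions in $Z$ with at least $M$ vertices each.
\item[(c)] Given $N_2$ disjoint regions or single vertices inside a region $Q$, a strip in $Q$ with $\max(N_1,12w+7)$ blocks, each containing one of them. Here $N_2$ is a constant.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Delete $v(Q)$ for every region $Q$ that meets $F\cup N_H(Z)$. This removes at most $(r+2)\Delta$ vertices, including all of $F\cup N_H(Z)$. What remains is a union of at most $(r+3)\Delta^2$ regions, each contained in $Z$ or disjoint from it. Take the largest one in $Z$.

(b) A minimal region with at least $M$ vertices has at most $\Delta M$ vertices. Apply (a) repeatedly, adding the regions already chosen to $F$.

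(c) Call the given sets marks. We maintain a union of sibling regions, starting with $Q$. Such a union has at most three neighbours in $H$. Suppose that it still contains at least two marks. If several siblings contain marks, discard one with the smallest positive number of marks. Otherwise replace the union by the children of the only sibling that contains marks. Every step that loses marks loses them entirely and keeps at least half of them. So $2^M$ marks yield a chain of length $M$, and Lemma~\ref{lem:extract} applies.
\end{proof}

The next lemma is the only point at which we exclude $K_4$ as a minor.

\begin{lemma}\label{lem:force}
Let $Q\subseteq V(H)$ be connected, and let $y\in K(Q)$. Then $y$ forces $Q$ in each of the following cases.
\begin{enumerate}
\item[(i)] $|N_H(Q)|\le1$.
\item[(ii)] $Q$ is a region, every connected subset of $Q$ with at most one neighbour in $H$ has fewer than $M$ vertices, and $y$ has more than $k\Delta M$ neighbours in $Q$.
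\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be as in the definition of forcing. It contains a vertex of $N_H(Q)$. Since $Q$ is connected and $R$ misses the neighbours of $y$, the set $S=N(R)\cap Q$ is nonempty. If $R$ contains only one vertex $v$ of $N_H(Q)$, then $v$ and any $a\in S$ are as required. This settles (i).

For (ii), we may assume that $N_H(Q)=\{p,p'\}\subseteq R$. Put $R_1=R\cap(Q\cup\{p,p'\})$. The graph $H_1=H[R_1]+pp'$ is connected. Suppose that for some $a\in S$ a single vertex $v$ meets all paths in $H[R_1]$ from $N(a)$ to $\{p,p'\}$. Then $v$ and $a$ are as required. So assume that there is no such pair.

We claim that no component of $H[Q\setminus R]$ contains two vertices $a,a'\in S$. Suppose otherwise. After deleting any one vertex of $H_1$, both $N(a)$ and $N(a')$ still reach $\{p,p'\}$, and hence reach each other. By Menger's theorem, $H_1$ has two disjoint paths from $N(a)$ to $N(a')$. As $H_1$ is connected, they extend to two disjoint, adjacent, connected sets. Together with an $a$--$a'$ path in $Q\setminus R$, these give a $K_4$ minor of $H+pp'$. But $p$ and $p'$ share a bag, so $H+pp'$ has treewidth at most two. This proves the claim.

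Each component of $H[Q\setminus R]$ therefore contains exactly one vertex $a\in S$. Its other vertices have no neighbour in $R$, so they form a union of components of $H-a$. There are at most $\Delta$ of these, each with fewer than $M$ vertices. Thus $|Q\setminus R|\le k\Delta M$. This is a contradiction, since $Q\setminus R$ contains all neighbours of $y$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red} for treewidth two]
Put
\[
M_0=2(\ell N_2+3)\Delta^2N_2,\qquad M_1=6\Delta^2M_0,\qquad M_2=2(\ell k\Delta M_1+3)\Delta^2M_0 .
\]
These numbers are polynomial in $\ell$. Suppose that $|V(H)|$ exceeds a suitable polynomial. By Lemma~\ref{lem:regions}(b) and Lemma~\ref{lem:mark}, we find an anchored region that contains $N_2$ disjoint regions with at least $M_2$ vertices each. If all of them are tight, then Lemma~\ref{lem:regions}(c) gives a strip to which Lemma~\ref{lem:replace} applies. Otherwise, let $Q$ be a loose one. It is also anchored.

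We next arrange that $Q$ contains a region $W$ with at least $M_0$ vertices, all of whose apices force $Q$. Suppose first that $Q$ has a connected subset with at least $M_1$ vertices and at most one neighbour in $H$. Replace $Q$ by this subset, which is again loose and anchored. Then use Lemma~\ref{lem:regions}(a) and Lemma~\ref{lem:force}(i).

If there is no such subset, consider the apices with at most $k\Delta M_1$ neighbours in $Q$, and let $F$ be the set of all these neighbours. Lemma~\ref{lem:regions}(a) gives $W\subseteq Q\setminus F$. Its apices force $Q$ by Lemma~\ref{lem:force}(ii).

If some $x\in X$ has $N_2$ neighbours in $W$, then Lemma~\ref{lem:regions}(c) gives a strip to which Lemma~\ref{lem:edge}(ii) applies. Otherwise at most $\ell N_2$ vertices of $W$ have a neighbour in $X$. By Lemma~\ref{lem:regions}(a), the set $W$ then contains a region with at least $N_2$ vertices and no apices. Lemma~\ref{lem:regions}(c) and Lemma~\ref{lem:replace} give a reduction.
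\end{proof}

\section{A Lower Bound for Modulators to Treewidth Three}\label{sec:low}

We prove part 3 of Theorem~\ref{thm:main} by an OR-cross-composition. The notation of this section is independent of Sections~\ref{sec:mach} and~\ref{sec:ker}.

The modulator makes the cops choose a string together with a certificate for it. The rest of the graph stores the input strings in a binary search tree. With their single spare cop, the cops can follow the chosen string down this tree. They gain a second spare cop, which they need to finish, only if the string is present.

\subsection{The construction}

Fix an NP-complete language $L\subseteq\{0,1\}^*$, and let $\mathcal Y\subseteq\{0,1\}^n$ be a nonempty list of inputs with $n\ge1$. By the Cook--Levin theorem, we can compute a CNF formula of size $n^{O(1)}$ in variables $\xi_1,\dots,\xi_\kappa$, with $\kappa\ge n$, such that $y\in\{0,1\}^n$ is in $L$ exactly when some satisfying assignment begins with $y$.

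Let $F_1,\dots,F_m$ be the clauses together with the pairs $\{\xi_i,\neg\xi_i\}$. The sets of $\kappa$ literals that meet every $F_j$ are precisely the satisfying assignments. For a literal $g$ and $1\le j\le m$, put
\[
a_j(g)=\begin{cases}2j+1&\text{if }g\in F_j,\\ 2j&\text{otherwise,}\end{cases}
\qquad b_j=2j\kappa+1 .
\]
Put also $a_0(g)=b_0=0$, $a_{m+1}(g)=2(m+1)$ and $b_{m+1}=2(m+1)\kappa$. Both sequences are strictly increasing in $j$.

The graph $G$ consists of two cliques $I$ and $A$ and a graph $H$. The number $h$ is fixed below.

\smallskip\noindent\emph{The clique $I$} is partitioned into the following groups:
\begin{itemize}
\item a \emph{gate} $\Gamma_g$ of size $h$ for every literal $g$;
\item a group $C_0$ of size $h-1$;
\item a group $C_j$ of size $b_j-b_{j-1}$ for $1\le j\le m+1$;
\item a group $C_*$ of size two.
\end{itemize}
We write $C_{\le j}=C_0\cup\dots\cup C_j$.

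\smallskip\noindent\emph{The graph $H$} is built from a tree. Its \emph{nodes} are the empty string and all strings $q0$ and $q1$, where $q$ is a proper prefix of a member of $\mathcal Y$. A node is \emph{dead} if it is not a prefix of any member of $\mathcal Y$. Each node $p$ gives two vertices $p^1,p^2$, which are both adjacent to both vertices of the parent of $p$. The two vertices of the root are adjacent to all of $I$.

If we add all edges $p^1p^2$, then $H$ becomes a graph obtained by repeatedly gluing a copy of $K_4$ along an edge. Hence $H$ is planar and $\tw(H)\le3$.

\smallskip\noindent\emph{The clique $A$} consists of the following vertices. We list their neighbours outside $A$.
\begin{enumerate}
\item[(A1)] For every literal $g$, there are $h-1$ vertices adjacent to $\Gamma_g$.
\item[(A2)] For every literal $g$ and $1\le j\le m+1$, there are $a_j(g)-a_{j-1}(g)$ vertices adjacent to $\Gamma_g\cup C_{\le j-1}$.
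\item[(A3)] One vertex is adjacent to $C_{\le m+1}$.
\item[(A4)] A vertex $x$ is adjacent to $C_{\le m+1}$ and to both vertices of every dead node. For $1\le i\le n$, $\sigma\in\{0,1\}$ and $r\in\{1,2\}$, a vertex $z^r_{i,\sigma}$ is adjacent to
\begin{itemize}
\item $C_{\le m+1}$ and the gate of the literal $\xi_i=\sigma$;
\item $p^r$, for every node $p$ of length $i$ that ends in $1-\sigma$;
\item both vertices of every dead node of length less than $i$.
\end{itemize}
\item[(A5)] There are $|I|$ vertices adjacent to $C_{\le m+1}\cup C_*$.
\end{enumerate}
Let $P$ be the number of vertices in (A2)--(A4), which does not depend on $h$. Set
\[
h=P+\kappa+1,\qquad k=|A|+h+\kappa-2,\qquad X=A\cup I .
\]
The construction takes polynomial time, $|X|=n^{O(1)}$, and $G-X=H$.

\subsection{Correctness}

The graph $G-A$ is connected and its neighbourhood is the clique $A$. So $\tw(G)\le k$ exactly when $V(G)\setminus A$ is solvable.

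A \emph{state} is a connected set $R\subseteq V(G)\setminus A$ that meets $I$. A \emph{move} takes a vertex $v\in R$ and passes to the component of $R-v$ that meets $I$, if there is one. In state $R$, a vertex of $I$ is \emph{taken} if it is not in $R$, and a subset of $I$ is \emph{complete} if all its vertices are taken. A vertex of $A$ is \emph{released} if it has no neighbour in $R$. The \emph{credit} of $R$ is
\begin{equation}\label{eq:credit}
\cre(R)=k+1-|N(R)|=h+\kappa-1+\#\text{released}-\#\text{taken}-|N(R)\cap V(H)| .
\end{equation}
By Lemma~\ref{lem:solv}(b), every solvable state has credit at least one.

\begin{lemma}\label{lem:yes}
If some $y\in\mathcal Y$ is in $L$, then $\tw(G)\le k$.
\end{lemma}
\begin{proof}
We give a sequence of moves in which every state has positive credit and every component split off is solvable. A group can be taken vertex by vertex whenever the credit is at least its size.

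Let $S$ be a satisfying assignment that begins with $y$, viewed as a set of literals. Take its $\kappa$ gates one after another. Each lowers the credit by one, from $h+\kappa-1$ to $h-1$. Then take $C_0,C_1,\dots,C_{m+1}$ in this order. For $j\ge1$, the credit before $C_j$ is $\sum_{g\in S}a_j(g)-b_{j-1}$, which is at least $|C_j|$. After $C_{m+1}$ the credit is at least one, by (A3).

For $i=1,\dots,n$, let $p$ be the sibling of the length-$i$ prefix of $y$. Take $p^1$ and then $p^2$. Before these two moves, the only nodes of length at most $i$ in the state are $p$ and prefixes of $y$, and no prefix of $y$ is dead. So taking $p^r$ releases $z^r_{i,y_i}$, and the credit stays positive. Taking $p^2$ also splits off the descendants of $p$.

After step $n$, no dead node remains in the state. So $x$ is released as well, and the credit is at least two. Take $C_*$. This releases the $|I|$ vertices of (A5), which allows us to take the rest of $I$.

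Every component split off along the way, or left at the end, lies in $H$ and has at most $|I|+6n+1$ neighbours. Since $|A|\ge|I|+4n+2$ and $h\ge4n+4$, this is at most $k-3$. All these components are solvable by Lemma~\ref{lem:solv}(c).
\end{proof}

\begin{lemma}\label{lem:no}
If $\tw(G)\le k$, then some $y\in\mathcal Y$ is in $L$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:solv}(b), there is a sequence of moves that starts from $V(G)\setminus A$, has positive credit in every state, and eventually takes all of $I$. We consider only the states before $C_{\le m+1}\cup C_*$ is complete. In these states, no vertex of (A5) is released.

\smallskip\noindent\emph{The gates form a satisfying assignment.}
Consider the last state before $C_0$ is complete, and let $S$ be the set of literals whose gates are complete in it. Only vertices of (A1) can be released so far. Hence the credit is at most $\kappa+1-|S|$, and so $|S|\le\kappa$.

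No further gate is completed later. In the state just before such a completion,~\eqref{eq:credit} would bound the credit by
\[
h+\kappa-1+P-(h-1)-(h-1)=0 .
\]

For $1\le j\le m+1$, consider the last state before $C_{\le j}$ is complete. It satisfies
\begin{equation}\label{eq:stage}
1\le\cre(R)\le\kappa-|S|+\sum_{g\in S}a_j(g)-b_j+1 .
\end{equation}
For $j=m+1$, this gives $|S|=\kappa$. For $j\le m$, it then gives $S\cap F_j\ne\emptyset$. Thus $S$ is a satisfying assignment, and its first $n$ bits form a string $y\in L$.

For $j=m+1$, both inequalities in~\eqref{eq:stage} are equalities. In that state, therefore, no vertex of $C_*$ is taken and $N(R)$ contains no vertex of $H$. As $H$ is connected and its root vertices are adjacent to $I$, all of $H$ lies in $R$. The next move completes $C_{\le m+1}$, and afterwards the state still contains $H$ and $C_*$.

\smallskip\noindent\emph{The string $y$ is an input.}
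Suppose that $y\notin\mathcal Y$. Then some prefix $\delta$ of $y$ is a dead node. Call the prefixes of $\delta$, including $\delta$ and the empty string, the \emph{spine}. Let $U$ consist of $C_*$ and the vertices of the spine nodes.

Consider any later state $R$ that omits at most one vertex of $U$. It contains a vertex of every spine node. We determine which vertices of (A4) can be released.
\begin{itemize}
\item The vertex $x$ and all $z^r_{i,\sigma}$ with $i>|\delta|$ are adjacent to both vertices of $\delta$. They are not released.
\item The vertices $z^r_{i,\sigma}$ with $\sigma\ne y_i$ are adjacent to an incomplete gate. They are not released.
\item Suppose that $z^r_{i,y_i}$ is released for some $i\le|\delta|$. Let $p$ be the sibling of the spine node of length $i$. Then $p^r\notin R$. The parent of $p$ is on the spine, so $p^r\in N(R)$.
\end{itemize}
So the released vertices of (A4) are matched by distinct vertices of $N(R)\cap V(H)$ outside $U$. Moreover, an omitted vertex of $U$ lies in $N(R)$. Now~\eqref{eq:credit} gives
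\[
\cre(R)\le1-|U\setminus R| .
\]

The set $U$ is connected and meets $I$, and both properties survive the deletion of any one vertex. So a move outside $U$ keeps all of $U$ in the state. The first move inside $U$ leads to a state that omits exactly one vertex of $U$, and that state has credit at most zero. Such a move must occur, because $C_*$ is eventually taken. This contradiction shows that $y\in\mathcal Y$.
\end{proof}

Lemmas~\ref{lem:yes} and~\ref{lem:no} show that the construction is an OR-cross-composition. This proves part 3 of Theorem~\ref{thm:main}.

\section{Conclusions and Further Research}\label{sec:con}

Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$, we have shown that \textsc{Treewidth} has a polynomial kernel under modulators to treewidth $\eta$ if and only if $\eta\le2$. In particular, there is one for modulators to outerplanar graphs and none for modulators to planar graphs. Modulators to any constant pathwidth also admit polynomial kernels.

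Since our reductions are minor operations, Theorem~\ref{thm:red} has a purely combinatorial consequence. The number of vertices of a minor-minimal graph of treewidth greater than $k$ is bounded by a polynomial in the size of any of its modulators to treewidth two. This polynomial does not depend on $k$.

Two questions remain. First, can the kernel for treewidth two be brought close to the $O(\ell^4)$ vertices known for forests? Second, for which minor-closed classes do modulators give a polynomial kernel? Our lower bound applies to every such class that contains the graphs $H$ of Section~\ref{sec:low}. We do not know whether excluding one of them suffices for a polynomial kernel.

\section*{Appendix}

For a fixed graph class $\mathcal F$, the problem studied in this paper is the following.

\medskip\noindent\textsc{Treewidth by a Modulator to $\mathcal F$}\\
\begin{tabular}{@{}ll}
\emph{Input:} & A graph $G$, an integer $k$, and $X\subseteq V(G)$ with $G-X\in\mathcal F$.\\
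\emph{Parameter:} & $|X|$.\\
\emph{Problem:} & Is $\tw(G)\le k$?
\end{tabular}

\medskip\noindent A \emph{polynomial kernel} is a polynomial-time algorithm that maps each instance to an equivalent instance of size $|X|^{O(1)}$.

\end{document}
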